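\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A singular parabolic equation]{A singular parabolic equation: uniqueness for all exponents, sharp rate of stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\begin{equation*}
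\tag{{\rm P$_t$}}
\left\{
\begin{aligned}
& u_t-\Delta_p u =u^{-\delta}+f(x,u),\quad u>0\quad\text{in }(0,T)\times\Omega,\\
& u =0\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0)=u_0\ \text{ in }\Omega,
\end{aligned}
\right.
\end{equation*}
where $\Omega$ is a bounded domain, $1<p<\infty$ and $f$ has subhomogeneous growth. Badra, Bal and Giacomoni proved existence, uniqueness and stabilization for $\delta<2+\frac1{p-1}$ and for data in a cone of functions with prescribed boundary behaviour. We show that for every $\delta>0$ and every bounded, or suitably integrable, $u_0\ge0$ there is exactly one solution, and that it enters the cone instantly. We also characterize the data whose solution has finite energy.

When $f(x,s)/s^{p-1}$ is nonincreasing, $u(t)$ converges exponentially to the steady state $w$, uniformly in relative error. If $f\ge0$ is $C^1$ in $s$, the optimal exponent is, for every $p$, the bottom $\mu_1$ of the spectrum of the degenerate or singular operator obtained by linearizing at $w$. In the last section, for $p\ge2$ and smoother data, we obtain the expansion $u(t)=w+c\,e^{-\mu_1t}\varphi_1+o(e^{-\mu_1t})$. For $p>2$ this uses the recently announced $C^{p'}$ regularity theorem.
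\end{abstract}

\maketitle

\specialsection*{Introduction}
This paper is concerned with the evolution problem
\begin{equation*}
\tag{{\rm P$_t$}}
\left\{
\begin{aligned}
& u_t-\Delta_p u =u^{-\delta}+f(x,u),\quad u>0\quad\text{in }Q_T=(0,T)\times\Omega,\\
& u =0\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0)=u_0\ \text{ in }\Omega,
\end{aligned}
\right.
\end{equation*}
and with its stationary counterpart
\begin{equation*}
\tag{{\rm Q}}
-\Delta_pw=w^{-\delta}+f(x,w),\quad w>0\ \text{ in }\Omega,\qquad w\in C_0(\overline\Omega)\cap W^{1,p}_\loc(\Omega).
\end{equation*}
Here $1<p<\infty$, $\delta>0$, and $\Omega$ is a bounded domain of $\R^N$, $N\ge2$. Put $d(x)=\dist(x,\partial\Omega)$ and, with $k$ large,
\[
\Theta(d)=d\ \text{ if }\delta<1,\qquad \Theta(d)=d\log^{1/p}(k/d)\ \text{ if }\delta=1,\qquad \Theta(d)=d^{\frac p{p-1+\delta}}\ \text{ if }\delta>1 .
\]
We write $X\asymp Y$ when $X/Y$ lies between two positive constants. {\sc Badra-Bal-Giacomoni} \cite{BBG} proved that $({\rm P}_t)$ has a unique solution in
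\[
{\bf V}(Q_T)=\{u\in L^\infty(Q_T)\cap L^\infty(0,T;W^{1,p}_0(\Omega))\,:\,u_t\in L^2(Q_T)\}
\]
if $\partial\Omega$ is smooth, $\delta<2+\frac1{p-1}$, and $u_0\in W^{1,p}_0(\Omega)$ belongs to the cone $\mathcal C=\{v:v\asymp\Theta(d)\}$. Under the monotonicity condition (M) below, they also showed that $u(t)$ tends uniformly to the solution of (Q). Our purpose is to remove the restrictions on $\delta$ and $u_0$, and to find the exact speed of convergence.

Let $\tau\in W^{1,p}_0(\Omega)$ solve $-\Delta_p\tau=1$. Unless stated otherwise, all we ask of $\Omega$ is that $\tau\in C_0(\overline\Omega)$. This holds under the Wiener condition \cite{HKM}, and in particular for Lipschitz domains. The function $f$ is Carath\'eodory on $\Omega\times(0,\infty)$ and locally Lipschitz in $s$, and we always assume
\begin{itemize}
\item[(H1)] for each $M>0$, $|f|+s|\partial_sf|\le C_M$ a.e.\ in $\Omega\times(0,M]$;
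\item[(H2)] $f(x,s)\le\ell s^{p-1}+C_0$, where $0\le\ell<\lambda_1(\Omega)$.
\end{itemize}
Here $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue of $-\Delta_p$. These two conditions cover the nonlinearities of \cite{BBG}. In some statements we add one of the following:
\begin{itemize}
\item[(H3)] $\partial_sf(x,s)\le C(1+s^{p-2})$ for $s\ge1$;
\item[(M)] $s\mapsto f(x,s)/s^{p-1}$ is nonincreasing for a.e.\ $x$.
\end{itemize}
Note that (M) and (H2) imply (H3). For large $\delta$ solutions have infinite energy, so we impose the boundary condition as is done for the elliptic problem in \cite{CD,CST}.

\begin{definition}\label{def}
Let $0<T\le\infty$. A \emph{solution} of $({\rm P}_t)$ is a function $u$ such that
\begin{itemize}
\item[1.] $u\in C([0,T);L^1(\Omega))\cap L^\infty_\loc(0,T;L^\infty(\Omega))$ and $u(0)=u_0$;
\item[2.] $u\in L^p_\loc(0,T;W^{1,p}_\loc(\Omega))$, $u$ has a positive essential infimum on each compact subset of $Q_T$, and the equation holds in $\mathcal D'(Q_T)$;
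\item[3.] $(u-\e)^+\in L^p_\loc(0,T;W^{1,p}_0(\Omega))$ for every $\e>0$.
\end{itemize}
\end{definition}

The weak solutions of \cite{BBG} are solutions in this sense. We denote by $W$ the solution of (Q) for $f=0$. Its existence and uniqueness are known and are recovered below. When $\partial\Omega$ is smooth, the barriers constructed in \cite[Section~1]{BBG} give $W\asymp\Theta(d)$ for every $\delta>0$, so that $\mathcal C=\{v:v\asymp W\}$. Our first result is the following.

\begin{theorem}\label{A}
Let $1<p<\infty$, $\delta>0$ and $u_0\ge0$. Suppose that either
\begin{itemize}
\item[(a)] $u_0\in L^\infty(\Omega)$, or
\item[(b)] {\rm(H3)} holds and $u_0\in L^q(\Omega)$, with $q\ge1$ and $q>N(2-p)/p$.
\end{itemize}
Then $({\rm P}_t)$ has a solution $u$ on $(0,\infty)$, and it is the only solution on any interval $(0,T)$. It is nondecreasing with respect to $u_0$ and continuous on $(0,\infty)\times\overline\Omega$. For each $t_0>0$ we have $u(t)\asymp W$ uniformly for $t\ge t_0$, and $t_0=0$ is allowed if $u_0\asymp W$. In case {\rm(a)},
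\begin{equation}\label{cone}
c\,\min\{t,1\}^{\frac1{1+\delta}}\,W\le u(t)\le C\min\{t,1\}^{-\frac1{p-1}}\,W\qquad(t>0).
\end{equation}
\end{theorem}

Thus $u_0=0$ is admissible, and under (H3) so is every nonnegative $u_0\in L^1(\Omega)$ when $p>\frac{2N}{N+1}$. The next theorem replaces the cone condition of \cite{BBG} by a necessary and sufficient one. Let $\Gamma(s)=\int_s^1\sigma^{-\delta}{\rm d}\sigma$ and
\[
J(v)=\frac1p\int_\Omega|\nabla v|^p+\int_\Omega\Gamma(v)\quad\text{if }0\le v\in W^{1,p}_0(\Omega)\cap L^2(\Omega),
\]
with $J(v)=+\infty$ for all other $v\in L^2(\Omega)$.

\begin{theorem}\label{B}
Let $\Omega$ be Lipschitz, $0\le u_0\in L^\infty(\Omega)$ and $T<\infty$. The solution belongs to ${\bf V}(Q_T)$ if and only if $J(u_0)<\infty$. In that case the equation can be tested with every element of ${\bf V}(Q_T)$, $u\in C([0,T];W^{1,p}_0(\Omega))$, and
\begin{equation}\label{energy}
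\int_{Q_t}u_t^2+J(u(t))=J(u_0)+\int_{Q_t}f(x,u)\,u_t\qquad(0\le t\le T).
\end{equation}
\end{theorem}

\begin{remark}
If $\partial\Omega$ is smooth and $\delta<2+\frac1{p-1}$, then $J$ is finite on $\mathcal C\cap W^{1,p}_0(\Omega)$. So Theorems~\ref{A} and~\ref{B} contain the existence and uniqueness theorem of \cite{BBG}. For larger $\delta$, \eqref{cone} gives $J(u(t))=\infty$ for all $t>0$, and no solution lies in ${\bf V}(Q_T)$.
\end{remark}

We turn to the behaviour as $t\to\infty$. From now on $u$ is a solution given by Theorem~\ref{A}.

\begin{theorem}\label{C}
Problem {\rm(Q)} has a solution $w$. The convergence
\[
\|u(t)/w-1\|_{L^\infty(\Omega)}\to0\quad\text{as }t\to\infty
\]
holds for every $u$ if and only if $w$ is the only solution of {\rm(Q)}. This is the case under {\rm(M)}, and then, for $t\ge1$,
\begin{equation}\label{mu0}
\|u(t)/w-1\|_{L^\infty(\Omega)}\le Ce^{-\mu_0t},\qquad\mu_0=(p-1+\delta)\,\|w\|_{L^\infty(\Omega)}^{-1-\delta}.
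\end{equation}
\end{theorem}

To find the best exponent we linearize at a solution $w$ of (Q). Assume
\begin{itemize}
\item[(H4)] $f\ge0$, and $\partial_sf(x,\cdot)$ is continuous on each compact subset of $(0,\infty)$, uniformly in $x$.
\end{itemize}
The sign condition is a consequence of the hypotheses of the stabilization theorem of \cite{BBG}. It implies that the critical set $Z=\{\nabla w=0\}$ has measure zero (see Section~\ref{s3}). Outside $Z$ we put
\begin{gather*}
A=|\nabla w|^{p-2}\Big(I+(p-2)\frac{\nabla w\otimes\nabla w}{|\nabla w|^2}\Big),\qquad b=\delta w^{-1-\delta}-\partial_sf(x,w),\\
\cB(\varphi)=\int_\Omega\big(A\nabla\varphi\cdot\nabla\varphi+b\varphi^2\big).
\end{gather*}
Let $\cT$ be the space of bounded $W^{1,p}$ functions with compact support in $\Omega$, and
\[
\mu_1=\inf\{\cB(\varphi):\varphi\in\cT,\ \|\varphi\|_{L^2(\Omega)}=1\}.
\]
For $p<2$, $\cB$ may take the value $+\infty$. Still $\mu_1$ is finite, because $b$ is bounded below and $\cB((w-\e)^+)<\infty$. We call $u_0$ \emph{strictly ordered} if one of the functions $\pm(u_0-w)$ has a positive essential infimum on every compact subset of $\Omega$. The datum $u_0=0$ is an example.

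\begin{theorem}\label{D}
Let $1<p<\infty$ and $\delta>0$, and assume {\rm(H4)}. Suppose that $u(t)\to w$ in $L^1(\Omega)$, where $w$ solves {\rm(Q)}.
\begin{itemize}
\item[(i)] If $0<\mu<\mu_1$, then $\|u(t)/w-1\|_{L^\infty(\Omega)}\le Ce^{-\mu t}$ for $t\ge1$.
\item[(ii)] If $u_0$ is strictly ordered, then
\[
\lim_{t\to\infty}\frac1t\log\|u(t)-w\|_{L^1(\Omega)}=\lim_{t\to\infty}\frac1t\log\|u(t)/w-1\|_{L^\infty(\Omega)}=-\mu_1 .
\]
\end{itemize}
Under {\rm(M)} every solution converges to $w$, and $\mu_1\ge\mu_0>0$.
\end{theorem}

For $p\ge2$ the exponent $\mu_1$ is attained, and we can identify the leading term.

\begin{theorem}\label{E}
In Theorem~\ref{D}, let $p\ge2$ and $\mu_1>0$. Suppose that $\partial_sf$ is locally Lipschitz in $s$, with $s^2|\partial_s^2f|\le C_M$ on $\Omega\times(0,M]$ for each $M$. If $p>2$, suppose also that $\partial\Omega$ is smooth and that $f$ is locally Lipschitz in $\Omega\times(0,\infty)$. Then $\mu_1$ is a simple eigenvalue of $-\dv(A\nabla\cdot)+b$, with a positive eigenfunction $\varphi_1$. Moreover,
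\[
|u(t)-w|\le Ce^{-\mu_1t}w\quad(t\ge1),\qquad e^{\mu_1t}\big(u(t)-w\big)\to c\,\varphi_1\ \text{ in }L^2(\Omega)
\]
for some $c\in\R$. If $u_0$ is strictly ordered, then $c\ne0$.
\end{theorem}

\begin{remark}\label{rem}
For $p>2$ the proof of Theorem~\ref{E} uses the following statement, formerly the $C^{p'}$ conjecture:
\begin{itemize}
\item[(R)] \emph{if $p>2$, $w\in W^{1,p}_\loc$ and $\Delta_pw\in L^\infty_\loc$, then $\nabla w\in C^{0,1/(p-1)}_\loc$.}
\end{itemize}
It is due to {\sc Ara\'ujo-Teixeira-Urbano} \cite{ATU} for $N=2$. For all $N$ it is the main theorem of the recent preprint of {\sc Oh} \cite{Oh}; see also \cite{Grad}. Nothing else in this paper depends on (R). For $1<p<2$ we obtain the exact exponent, but we have not been able to decide whether $\mu=\mu_1$ is allowed in Theorem~\ref{D}(i).
\end{remark}

Let us place these results in the literature. Problem (Q) has been studied since {\sc Crandall-Rabinowitz-Tartar} \cite{CRT}. For the $p$-Laplacian and arbitrary $\delta$, see {\sc Canino-Sciunzi-Trombetta} \cite{CST}. Stabilization for $p=2$ and mild singularities goes back to {\sc Tak\'a\v c} \cite{Ta}. After \cite{BBG}, {\sc Bougherara-Giacomoni} \cite{BG} treated all $\delta>0$ by semigroup methods in $L^\infty$, and obtained mild solutions and their stabilization. Existence for all $\delta>0$ was also proved by {\sc De Bonis-De Cave} \cite{DD}, and by {\sc Bougherara-Giacomoni-Tak\'a\v c} \cite{BGT} for data in $L^q$ with $q$ large. {\sc Oliva-Petitta} \cite{OP} allow $L^1$ data and measure sources for $2-\frac1{N+1}<p<N$, and prove uniqueness among solutions of finite energy. {\sc Giacomoni-Kumar-Sreenadh} \cite{GKS} extend \cite{BBG} to the $(p,q)$-Laplacian, keeping the cone condition and the range of $\delta$. So existence was known in many cases. What Theorem~\ref{A} adds is uniqueness with no energy or cone condition, and the instantaneous entry into the cone. The only earlier rate for $({\rm P}_t)$ that we know of is the $L^2$ estimate of \cite{BBG} for $p=2$. For nonincreasing $f$ it gives the exponent $\lambda_1(\Omega)$, which is smaller than $\mu_1$.

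Several ideas come from other problems. Barriers of the form $\lambda(t)w$, convergence in relative error and sharp rates are familiar for porous medium and fast diffusion equations; see {\sc Aronson-Peletier} \cite{AP}, {\sc Bonforte-Grillo-V\'azquez} \cite{BGV} and {\sc Bonforte-Figalli} \cite{BF}. Spaces with the weight $|\nabla w|^{p-2}$ were developed by {\sc Tak\'a\v c} \cite{Ta2} and {\sc Damascelli-Sciunzi} \cite{DS}. Our nonlinear spectral gap is modelled on that of {\sc Figalli-Zhang} \cite{FZ}. In the last section we use a boundary blow-up as in {\sc Esposito-Sciunzi} \cite{ES}, and Lipschitz truncation as in {\sc Acerbi-Fusco} \cite{AF} and {\sc Lewis} \cite{Le}.

Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{s1}, Theorem~\ref{C} in Section~\ref{s2}, and Theorem~\ref{D} in Section~\ref{s3}. Section~\ref{s4} deals with the case $p\ge2$ and contains the proof of Theorem~\ref{E}.

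\section{Proof of Theorems~\ref{A} and~\ref{B}}\label{s1}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and
\[
a(\xi)=|\xi|^{p-2}\xi,\qquad\cP u=u_t-\Delta_pu,\qquad g(x,s)=s^{-\delta}+f(x,s).
\]
By (H1) there are $s_0\in(0,1)$ and, for each $M$, a constant $L_M\ge0$ such that
\[
g(x,s)\ge\tfrac12s^{-\delta}\ \text{ for }s\le s_0,\qquad\partial_sg(x,s)\le L_M\ \text{ for }s\le M .
\]
We use two classical interior estimates. Bounded weak solutions of $\cP u=F$, with $F$ bounded, are locally H\"older continuous \cite[Chapters III, IV]{DB}. Bounded weak solutions of $-\Delta_pw=F$, with $F$ bounded, are locally $C^{1,\alpha}$ \cite{DB83,To}. In both cases the estimates depend on the solution and on $F$ only through their bounds.

We also use the chain rule, which is proved by Steklov averaging. Let $z$ be bounded, $\nabla z\in L^p_\loc$, and $z_t=\dv X+F$ with $X\in L^{p'}_\loc$ and $F\in L^\infty_\loc$. If $h=H'$ is Lipschitz and $\chi\in\cT$, then
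\begin{equation}\label{chain}
\frac{\rm d}{{\rm d}t}\int_\Omega\chi H(z)=-\int_\Omega X\cdot\nabla\big(\chi h(z)\big)+\int_\Omega F\chi h(z)
\end{equation}
in the sense of distributions. When $h(z)$ and $H(z)$ vanish outside a fixed compact subset of $\Omega$, we may take $\chi=1$.

\begin{lemma}\label{comp}
Let $I=(t_1,t_2)$ be bounded. Let $u,v\in C(\overline I;L^1(\Omega))\cap L^p_\loc(I;W^{1,p}_\loc(\Omega))$ be bounded and nonnegative, with $\cP u,\cP v\in L^\infty_\loc(I\times\Omega)$. Suppose that $u(t,x)\to0$ as $d(x)\to0$, locally uniformly in $t\in I$, and that
\[
\cP u-\cP v\le L(t)(u-v)\quad\text{a.e.\ on }\{u>v\},
\]
where $0\le L\in L^\infty(I)$. Then, for $t\in\overline I$,
\[
\|(u-v)^+(t)\|_1\le\exp\Big(\int_{t_1}^tL\Big)\|(u-v)^+(t_1)\|_1 .
\]
\end{lemma}
\begin{proof}
Let $z=u-v-\e\exp\int_{t_1}^tL$. Locally in time, $z^+$ vanishes outside a compact subset of $\Omega$. Also $z_t=\dv(a(\nabla u)-a(\nabla v))+F$, with $F\le Lz$ on $\{z>0\}$. Apply \eqref{chain} with $h(z)=\min\{nz^+,1\}$. The gradient term is nonpositive, so $n\to\infty$ gives $\frac{\rm d}{{\rm d}t}\int z^+\le L\int z^+$. Integrate and let $\e\to0$.
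\end{proof}

\begin{lemma}\label{stab}
Let $u_n$ solve $\cP u_n=g(x,u_n)$ in $I\times\Omega$, and be locally bounded above and away from zero, uniformly in $n$. If $u_n\to u$ a.e., then $\nabla u_n\to\nabla u$ in $L^p_\loc$ and $\cP u=g(x,u)$.
\end{lemma}
\begin{proof}
Let $0\le\chi\in C_c^\infty(I\times\Omega)$. Testing with $\chi^pu_n$ shows that $\nabla u_n$ is bounded in $L^p_\loc$. Testing the difference of two equations with $\chi(u_n-u_m)$ then gives
\[
\iint\chi\,\big(a(\nabla u_n)-a(\nabla u_m)\big)\cdot\nabla(u_n-u_m)\le C\|u_n-u_m\|_{L^p({\rm supp}\,\chi)}\to0 .
\]
By the usual monotonicity inequalities for $a$, $\nabla u_n$ is a Cauchy sequence in $L^p_\loc$.
\end{proof}

\begin{lemma}\label{bdry}
Let $u$ be a solution with $u\le M$ for $t_0/2\le t\le t_1$, and let $\e>0$. Then $u\le\e+\Lambda\tau$ for $t_0\le t\le t_1$, where $\Lambda$ depends only on $\e$, $M$, $t_0$ and the equation.
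\end{lemma}
\begin{proof}
Use \eqref{chain} with $h$ approximating the indicator function of $(\e,\infty)$. This shows that $z=(u-\e)^+\in L^p(t_0/2,t_1;W^{1,p}_0(\Omega))$ satisfies $\cP z\le\e^{-\delta}+C_M$ weakly. If $\Lambda^{p-1}=\e^{-\delta}+C_M+2M/t_0$, then $\Lambda\tau+M(2-2t/t_0)^+$ is a supersolution of this inequality, and it lies above $z$ at $t=t_0/2$. The weak comparison principle for functions of finite energy \cite[Chapter VI]{DB} concludes the proof.
\end{proof}

Since $\tau\in C_0(\overline\Omega)$, every solution is continuous up to $\partial\Omega$ for $t>0$, and may play the role of $u$ in Lemma~\ref{comp}.

\begin{proof}[Proof of Theorem~\ref{A}]
\emph{Step 1: existence for bounded data.} Since $\ell<\lambda_1(\Omega)$, minimization gives a nonnegative solution $U_0\in W^{1,p}_0(\Omega)$ of $-\Delta_pU_0=\ell U_0^{p-1}+1$. It is bounded by standard elliptic theory. For a small $\kappa_0>0$, the function $U=U_0+\kappa_0$ satisfies $-\Delta_pU\ge\ell U^{p-1}+\frac12$. By (H2) there is $\Lambda_0\ge1/\kappa_0$ such that
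\begin{equation}\label{super}
-\Delta_p(\Lambda U)-g(x,\Lambda U)\ge\tfrac14\Lambda^{p-1}\qquad(\Lambda\ge\Lambda_0).
\end{equation}
Fix $\Lambda\ge\Lambda_0$ with $\Lambda\kappa_0\ge\|u_0\|_\infty+1$, and let $M=\Lambda\|U\|_\infty$. For $0<\e<s_0$ the function $g_\e(x,s)=g(x,\min\{\max\{s,\e\},M\})$ is bounded and globally Lipschitz in $s$. The theory of subdifferential flows in $L^2(\Omega)$ \cite[Chapter III]{Br} provides $u^\e$ with
\begin{gather*}
\cP u^\e=g_\e(x,u^\e),\qquad u^\e(0)=u_0+\e,\\
u^\e-\e\in C([0,\infty);L^2(\Omega))\cap L^p_\loc([0,\infty);W^{1,p}_0(\Omega)).
\end{gather*}
The weak comparison principle for functions of finite energy gives $\e\le u^\e\le\Lambda U$, so that $\cP u^\e=g(x,u^\e)$. It also gives
\[
0\le u^\e-u^{\e'}\le\e\,e^{L_Mt}\quad(\e'<\e),\qquad u^\e\ge c\min\{t,1\}\,\tau .
\]
In the last bound $c$ is chosen so that $c\|\tau\|_\infty\le s_0$ and $c\|\tau\|_\infty+c^{p-1}\le\frac12s_0^{-\delta}$. Hence $u^\e$ decreases to a limit $u$, uniformly on each $Q_T$ with $T<\infty$, and $u$ solves the equation by Lemma~\ref{stab}. The proof of Lemma~\ref{bdry} applies to $u^\e-\e$. So $u$ tends to zero at $\partial\Omega$, uniformly for $t\ge t_0>0$, and point 3 of Definition~\ref{def} follows.

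\emph{Step 2: stationary solutions.} By Lemma~\ref{comp} with $L=L_M$, bounded solutions are unique and are ordered like their data. A solution that lies below $\Lambda U$ at some time, with $\Lambda\ge\Lambda_0$, stays below it. Consequently the solution with datum $0$ is nondecreasing in $t$, and the solution with datum $\Lambda U$ is nonincreasing. For $t\ge1$ and every $\e>0$, both lie between $c\tau$ and $\e+\Lambda_\e\tau$. Applying Lemma~\ref{stab} to their time translates, we see that both converge to solutions of (Q). For $f=0$ this produces $W$.

\emph{Step 3: the cone.} Let $u\le M$ be a solution and $\lambda(t)=c\min\{t,1\}^{1/(1+\delta)}$. If $c$ is small, then $\lambda W\le s_0$ and $\lambda^\delta\lambda'W^{1+\delta}+\lambda^{p-1+\delta}\le\frac12$. On $\{\lambda W>u\}$ we therefore have
\[
\cP(\lambda W)=\lambda'W+\lambda^{p-1}W^{-\delta}\le\tfrac12(\lambda W)^{-\delta}\le\cP u .
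\]
Next let $0<t_0\le1$ and $\overline u=\Lambda W+M(1-t/t_0)^+$, where $\Lambda^{p-1}=1+(C_M+M/t_0)\|W\|_\infty^\delta$. On $\{u>\overline u\}$ we have
\[
\cP u\le W^{-\delta}+C_M\le\Lambda^{p-1}W^{-\delta}-M/t_0\le\cP\overline u .
\]
Lemma~\ref{comp} now gives \eqref{cone}, with constants that depend on $u$ only through $M$. If $u_0\asymp W$, the same computation works with constant multiples of $W$.

\emph{Step 4: estimates near $t=0$.} Let $u$ be any solution. By (H2) there is $C_1$ such that
\[
g(x,u)\le K(t)u\ \text{ on }\{u\ge1\},\qquad\text{where }K(t)=C_1\big(1+\|u(t)\|_\infty^{(p-2)^+}\big).
\]
Take $q=1$ if $p\ge2$, and any $q$ as in (b) if $p<2$. Put $\sigma=N(p-2)+pq>0$ and $y(t)=\|\max\{u(t),1\}\|_q$. From \eqref{chain}, applied to approximations of $H(u)=\max\{u,1\}^q-1$, we get
\begin{equation}\label{yq}
y(t)\le y(s)\exp\int_s^tK\qquad(0<s<t).
\end{equation}
We claim that $K(t)\le C/t$ for $t\le1$, with $C$ independent of $u$. For $p\le2$, $K$ is constant. For $p>2$, \eqref{super} shows that $\Lambda_1(1+(t-s)^{-1/(p-2)})U$ is a supersolution for $t>s$ if $\Lambda_1$ is large. It lies above $u$ for $t$ close to $s>0$. Lemma~\ref{comp} and $s\to0$ prove the claim.

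Recall the smoothing effect \cite{Ve}, \cite[Chapter 11]{Va}: a bounded nonnegative weak subsolution of $z_t=\Delta_pz$ with zero Dirichlet data satisfies
\[
\|z(t)\|_\infty\le Ct^{-N/\sigma}\|z(0)\|_q^{pq/\sigma}.
\]
Fix $t\le1$ and let $K_*=\sup_{[t/2,t]}K\le C/t$. On $(t/2,t)$, the function $z(s)=(e^{-K_*(s-t/2)}u(s)-1)^+$ satisfies $z_s\le e^{(p-2)K_*(s-t/2)}\Delta_pz$. The coefficient lies between two fixed positive constants, so a change of time gives
\begin{equation}\label{smooth}
\|u(t)\|_\infty\le C\big(1+t^{-N/\sigma}y(t/2)^{pq/\sigma}\big).
\end{equation}
If $p>2$, then $y$ is continuous at $0$ and $N(p-2)/\sigma<1$. Hence, for every $p$ and every solution, $K$ is integrable near $0$.

Now consider bounded solutions with $\|u_0\|_q\le B$. As long as $y\le2y(0)$, \eqref{smooth} shows that $\int_0^tK$ is small for small $t$, uniformly in $u$. By \eqref{yq} and a continuity argument, there are $t_*>0$ and $C$, depending only on $B$, such that
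\begin{equation}\label{apriori}
\int_0^{t_*}K\le C,\qquad\|u(t)\|_\infty\le Ct^{-N/\sigma}\quad(0<t\le t_*).
\end{equation}

\emph{Step 5: conclusion.} In case (a), let $u$ be any solution. Apply Lemma~\ref{comp} on $(s,t)$ with $v=(1+\|u_0\|_\infty)\exp\int_0^tK$ and $L=K$, and let $s\to0$. We obtain $u\le v$. So $u$ is bounded near $t=0$, and it is unique by Step 2.

In case (b), let $u,\tilde u$ be two solutions and $K,\tilde K$ the associated functions. By (H3), Lemma~\ref{comp} applies on $(s,t)$ with $L=C(K+\tilde K)$. Letting $s\to0$ we get
\[
\|(u-\tilde u)^+(t)\|_1\le\exp\Big(C\int_0^t(K+\tilde K)\Big)\|(u_0-\tilde u_0)^+\|_1 .
\]
This gives uniqueness and monotonicity. Together with \eqref{apriori} and Step 2, it also shows that the solutions $u_n$ with data $\min\{u_0,n\}$ converge in $C([0,\infty);L^1(\Omega))$. They are uniformly bounded for $t\ge t_0/2$, so by Step 3 they satisfy $u_n\asymp W$ uniformly in $n$ and $t\ge t_0$. By Lemma~\ref{stab} the limit is a solution.
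\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $J(u_0)<\infty$. Then $u^\e_t\in L^2(Q_T)$ \cite[Theorem 3.6]{Br}, and
\[
\int_{Q_t}(u^\e_t)^2+\frac1p\|\nabla u^\e(t)\|_p^p+\int_\Omega\Gamma(u^\e(t))=\frac1p\|\nabla u_0\|_p^p+\int_\Omega\Gamma(u_0+\e)+\int_{Q_t}f(x,u^\e)u^\e_t .
\]
Here $\Gamma(u_0+\e)\le\Gamma(u_0)$ and $\Gamma(u^\e)\ge\Gamma(M)$, and $f(x,u^\e)$ is bounded. So $u^\e-\e$ is bounded in ${\bf V}(Q_T)$, and $u\in{\bf V}(Q_T)$.

Conversely, let $u\in{\bf V}(Q_T)$ and $F=f(x,u)-u_t\in L^2(Q_T)$. For a.e.\ $t$,
\begin{equation}\label{subd}
\int_\Omega a(\nabla u)\cdot\nabla\phi-\int_\Omega u^{-\delta}\phi=\int_\Omega F\phi\qquad\text{for all }\phi\in\cT .
\end{equation}
A nonnegative $\phi\in W^{1,p}_0\cap L^2$ is the limit in that space of functions $\min\{\phi,\phi_n^+\}$ with $\phi_n\in C_c^\infty(\Omega)$. Fatou's lemma gives $u^{-\delta}\phi\in L^1$, and dominated convergence extends \eqref{subd} to all of $W^{1,p}_0\cap L^2$.

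It follows that $J(u(t))<\infty$. This is clear for $\delta<1$. For $\delta>1$ take $\phi=u$. For $\delta=1$ take $\phi=d$, and use $\Gamma(u)\le\Gamma(d)+d/u$ and $\log d\in L^1(\Omega)$. The functional $J$ is convex and lower semicontinuous on $L^2(\Omega)$, and \eqref{subd} gives $F(t)\in\partial J(u(t))$. By \cite[Lemma 3.3]{Br}, $J(u(\cdot))$ is absolutely continuous on $[0,T]$, with derivative $\int_\Omega Fu_t$. This yields $J(u_0)<\infty$ and \eqref{energy}.

Finally, the two terms of $J(u(t))$ are lower semicontinuous in $t$ and their sum is continuous. So $\|\nabla u(t)\|_p$ is continuous. Weak continuity and uniform convexity give $u\in C([0,T];W^{1,p}_0(\Omega))$.
\end{proof}

\section{Proof of Theorem~\ref{C}}\label{s2}
Let $w$ solve (Q). It is a solution of $({\rm P}_t)$, so $w\asymp W$, and $u(t)\asymp w$ uniformly for $t\ge1$. We put
\[
v=u-w,\qquad r(t)=\|v(t)/w\|_\infty .
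\]
Near the boundary the singular term damps the relative error at an arbitrarily high rate. The next lemma makes this precise.

\begin{lemma}\label{layer}
For every $\vartheta>0$ there is $C_\vartheta$ such that
\[
r(t+\tfrac12)\le\vartheta\,r(t)+C_\vartheta\sup_{[t,t+1/2]}\|v\|_\infty\qquad(t\ge1).
\]
In particular, if $v(t)\to0$ in $L^1(\Omega)$, then $r(t)\to0$.
\end{lemma}
\begin{proof}
Let $\tilde r(t)=\|\log(u(t)/w)\|_\infty$. For $t\ge1$ we have $\tilde r\le K_0$ for some $K_0$, and $\tilde r\asymp r$. For $|k|\le K_0$, (H1) gives
\[
e^{(p-1)k}g(x,w)-g(x,e^kw)=\big(e^{(p-1)k}-e^{-\delta k}\big)w^{-\delta}+O(|k|).
\]
Where $w$ is small, this has the sign of $k$ and modulus at least $c|k|w^{-\delta}$. So, given $\omega>0$, there is $\e>0$ with the following property. If $0\le k(s)\le K_0$ and $|k'|\le\omega k$, then in $\{w<\e\}$ the function $e^{k(s)}w$ is a supersolution and $e^{-k(s)}w$ is a subsolution.

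Let $m$ be the supremum of $|\log(u/w)|$ over $[t,t+\frac12]\times\{w\ge\e\}$, and take $k(s)=\max\{\tilde r(t)e^{-\omega(s-t)},m\}$. The inequalities $e^{-k}w\le u\le e^kw$ hold at time $t$, and on $\{w\ge\e\}$ for $t\le s\le t+\frac12$. By Lemma~\ref{comp} they hold in all of $[t,t+\frac12]\times\Omega$. Since $m\le C\e^{-1}\sup\|v\|_\infty$, the estimate follows on taking $\omega$ large.

By the interior H\"older estimate and $u\le CW$, the family $\{u(t)\}_{t\ge2}$ is equicontinuous on $\overline\Omega$. Convergence in $L^1$ is therefore uniform. Then $\limsup r\le\vartheta\limsup r$, and so $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Existence of $w$ was shown in Step 2 above. If $w$ is unique, the solutions with data $0$ and $\Lambda U$ both converge to it. For $\Lambda$ large, $u(1+\cdot)$ lies between them. So $v(t)\to0$ in $L^1$, and $r(t)\to0$ by Lemma~\ref{layer}. The converse holds because every solution of (Q) is a solution of $({\rm P}_t)$.

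Assume (M). Let $m=\|w\|_\infty$, and let $\lambda(t)>0$ solve
\[
\lambda'=-m^{-1-\delta}\big(\lambda^{p-1}-\lambda^{-\delta}\big).
\]
Then $\lambda-1$ keeps its sign and is $O(e^{-\mu_0t})$. Moreover,
\[
\cP(\lambda w)-g(x,\lambda w)=\big(\lambda^{p-1}-\lambda^{-\delta}\big)\big(w^{-\delta}-m^{-1-\delta}w\big)+\lambda^{p-1}f(x,w)-f(x,\lambda w).
\]
By (M) this is nonnegative if $\lambda\ge1$ and nonpositive if $\lambda\le1$. Since $u(1)\asymp w$, Lemma~\ref{comp} traps $u$ between two such barriers for $t\ge1$. This proves \eqref{mu0}. Applied to a stationary $u$, it proves that $w$ is unique.
\end{proof}

\section{Proof of Theorem~\ref{D}}\label{s3}
In this section (H4) holds and $r(t)\to0$. We have $g(x,w)\ge\|w\|_\infty^{-\delta}>0$. By {\sc Cianchi-Maz'ya} \cite{CM}, $a(\nabla w)\in W^{1,2}_\loc$ whenever $\Delta_pw\in L^2_\loc$. Hence $\dv a(\nabla w)=0$ a.e.\ on $Z$, and so $|Z|=0$. Outside $Z$ we define
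\[
\rho=|\nabla w|^{p-2},\qquad A[\xi]=\int_0^1Da(\nabla w+\sigma\xi)\,{\rm d}\sigma .
\]
The matrix $A[\xi]$ is symmetric, depends continuously on $\xi$ near $0$, and $A[0]=A$. Its eigenvalues are comparable to $(|\nabla w|+|\xi|)^{p-2}$, with constants depending only on $p$. The difference $v$ satisfies
\begin{equation}\label{veq}
v_t=\dv(A^t\nabla v)-b^tv,\qquad A^t=A[\nabla v(t)],\quad b^t=-\int_0^1\partial_sg(x,w+\sigma v(t))\,{\rm d}\sigma .
\end{equation}
By (H1) and (H4),
\begin{equation}\label{bt}
\tfrac\delta2w^{-1-\delta}-C\le b\le Cw^{-1-\delta},\qquad\|w^{1+\delta}(b^t-b)\|_\infty\to0\ \text{ as }t\to\infty .
\end{equation}
For the limit, use $|\partial_sf|\le C/s$ where $w$ is small, and uniform continuity elsewhere. We put
\begin{gather*}
D(\phi)=\int_\Omega A[\nabla\phi]\nabla\phi\cdot\nabla\phi,\qquad\|\phi\|_\cH^2=\int_\Omega\big(\rho|\nabla\phi|^2+w^{-1-\delta}\phi^2\big),\\
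\cE(\phi)=\int_\Omega\rho|\nabla\phi|^2\ \text{ if }p\ge2,\qquad\cE(\phi)=\int_\Omega(|\nabla w|+|\nabla\phi|)^{p-2}|\nabla\phi|^2\ \text{ if }p<2 .
\end{gather*}
Then $D\ge c\,\cE$. The form $\cB$ is continuous for $\|\cdot\|_\cH$, and $\cB(\phi)\ge c\|\phi\|_\cH^2-C\|\phi\|_2^2$. Fix a smooth $\zeta:[0,\infty)\to[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The function $\zeta_s=\zeta(w/s)$ has compact support in $\Omega$, and $|\nabla\zeta_s|\le C|\nabla w|/w$.

\begin{lemma}\label{FK}
Let $\phi\in\cT$, with $|\phi|\le w$ if $p<2$. Then
\begin{equation}\label{hardy}
\int_\Omega|\nabla w|^pw^{-2}\phi^2\le C\cE(\phi).
\end{equation}
If $\phi$ is supported in a compact set $K\subset\Omega$, then
\begin{equation}\label{fk}
\|\phi\|_2^2\le C\,|\{\phi\ne0\}|^\kappa\big(\cE(\phi)+\|\phi\|_2^2\big),
\end{equation}
where $C$ and $\kappa\in(0,1]$ depend on $K$ but not on $\phi$.
\end{lemma}
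\begin{proof}
Testing (Q) with $\phi^2/w$ gives
\[
\int|\nabla w|^pw^{-2}\phi^2\le2\int w^{-1}|\phi|\,|\nabla w|^{p-1}|\nabla\phi| .
\]
For $p\ge2$, \eqref{hardy} follows from Young's inequality. For $p<2$, use Young's inequality where $|\nabla\phi|\le|\nabla w|$, and bound the integrand by $|\nabla\phi|^p$ elsewhere.

Let $S=|\{\phi\neq0\}|$. If $p\le2$, the Sobolev inequality in $W^{1,1}$ gives $\int\phi^2\le CS^{1/N}\int|\phi||\nabla\phi|$. On $K$ we have
\[
|\phi||\nabla\phi|\le\phi^2+C\min\{|\nabla\phi|^2,|\nabla\phi|^p\}\le\phi^2+C(|\nabla w|+|\nabla\phi|)^{p-2}|\nabla\phi|^2,
\]
and \eqref{fk} follows.

Let $p>2$ and $0<\eta\le1$. Below, $n$ denotes various exponents independent of $\eta$ and $\phi$. Since $|\nabla w|$ is H\"older continuous near $K$, mollification gives a function $m$ with $|m-|\nabla w||\le\eta$ and $|\nabla m|\le C\eta^{-n}$ on $K$. Let $\theta=\min\{1,(m/\eta-2)^+\}$. On $K$ we have $|\nabla w|\ge\eta$ where $\theta>0$, and $|\nabla w|\le4\eta$ where $\theta<1$. Testing (Q) with $(1-\theta^3)\phi^2$, we find
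\[
c\int(1-\theta^3)\phi^2\le C\eta^{p/2}\cE(\phi)^{1/2}\|\phi\|_2+C\eta^{-n}\|\theta\phi\|_2^2 .
\]
Hence $\|\phi\|_2^2\le C\eta^p\cE(\phi)+C\eta^{-n}\|\theta\phi\|_2^2$. By the Faber--Krahn inequality,
\[
\|\theta\phi\|_2^2\le CS^{2/N}\|\nabla(\theta\phi)\|_2^2\le CS^{2/N}\eta^{-n}\big(\cE(\phi)+\|\phi\|_2^2\big).
\]
Taking for $\eta$ a small power of $S/|\Omega|$ proves \eqref{fk}.
\end{proof}

The main step is to transfer the spectral gap from $\cB$ to the nonlinear form $D$. For later use we allow a perturbation of rank one. Given $h\in L^2(\Omega)$, let
\[
\mu(h)=\inf\Big\{\cB(\varphi)+\Big(\int h\varphi\Big)^2:\varphi\in\cT,\ \|\varphi\|_2=1\Big\},\qquad\text{so that }\mu(0)=\mu_1 .
\]

\begin{lemma}\label{gap}
For every $\mu<\mu(h)$ there is $\eta>0$ such that
\[
D(\phi)+\int\big(b-\eta w^{-1-\delta}\big)\phi^2+\Big(\int h\phi\Big)^2\ge\mu\|\phi\|_2^2
\]
for all $\phi\in\cT$ with $|\phi|\le\eta w$.
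\end{lemma}
\begin{proof}
Suppose that the inequality fails for some $\eta_n\to0$ and $\phi_n$. Put $\e_n=\|\phi_n\|_2\to0$ and $\psi_n=\phi_n/\e_n$. By \eqref{bt},
\begin{equation}\label{bd}
\e_n^{-2}\cE(\phi_n)+\int w^{-1-\delta}\psi_n^2\le C .
\end{equation}

\emph{Step 1: compactness.} By \eqref{bd}, $\int_{\{w<2s\}}\psi_n^2\le Cs^{1+\delta}$. Fix $s$, and for $\lambda>0$ let $\tilde\phi_n=\zeta_s\,(|\phi_n|-\lambda\e_n)^+$. Then $|\{\tilde\phi_n\ne0\}|\le\lambda^{-2}$ and $|\nabla\tilde\phi_n|\le|\nabla\phi_n|+C_s|\phi_n||\nabla w|$. The integrand of $\cE$ is an increasing and doubling function of $|\nabla\phi|$, and is at most $\rho|\nabla\phi|^2$. Hence $\cE(\tilde\phi_n)\le C_s\e_n^2$, and \eqref{fk} gives
\[
\int\zeta_s^2\big((|\psi_n|-\lambda)^+\big)^2\le C_s\lambda^{-2\kappa}.
\]
So the functions $\psi_n^2$ are uniformly integrable. By \eqref{bd}, $\psi_n$ is also bounded in $W^{1,\min\{p,2\}}_\loc(\Omega\setminus Z)$. Since $|Z|=0$, the theorems of Rellich and Vitali give a subsequence that converges to some $\psi$ a.e., in $L^2(\Omega)$, and weakly in that Sobolev space. In particular $\|\psi\|_2=1$.

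\emph{Step 2: lower semicontinuity.} Along a further subsequence, $\nabla\phi_n=\e_n\nabla\psi_n\to0$ a.e. By Egorov's theorem, $\Omega\setminus Z$ is exhausted, up to a null set, by compact sets on which $A[\nabla\phi_n]\to A$ uniformly. Weak lower semicontinuity on these sets gives
\[
\int A\nabla\psi\cdot\nabla\psi\le\liminf\e_n^{-2}D(\phi_n).
\]
Fatou's lemma applies to the potential term, whose coefficient is bounded below. We obtain $\|\psi\|_\cH<\infty$ and $\cB(\psi)+(\int h\psi)^2\le\mu$.

\emph{Step 3: approximation.} To contradict $\mu<\mu(h)$, it remains to approximate $\psi$ by elements of $\cT$ in the norm $\|\cdot\|_\cH$. If $p\ge2$, the sequence $\psi_n\in\cT$ is bounded in this Hilbert norm and converges weakly to $\psi$, so Mazur's lemma applies. If $p<2$, \eqref{bd} bounds $\psi_n$ in $W^{1,p}_\loc(\Omega)$, so $\psi$ belongs to this space. By \eqref{hardy} and Fatou's lemma, $\int|\nabla w|^pw^{-2}\psi^2<\infty$. The functions $\zeta_s\max\{-1/s,\min\{\psi,1/s\}\}$ belong to $\cT$, and they converge to $\psi$ as $s\to0$ by dominated convergence.
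\end{proof}

We apply this lemma to $\phi_\e=\sgn(v)(|v|-\e)^+$, which belongs to $\cT$ for a.e.\ $t$. By \eqref{veq}, \eqref{chain} and the lower bound on $b^t$,
\begin{equation}\label{en}
\frac12\frac{\rm d}{{\rm d}t}\|\phi_\e\|_2^2+D(\phi_\e)+\int b^t\phi_\e^2=-\e\int b^t|\phi_\e|\le C\e .
\end{equation}
Let $\mu<\mu(h)$. By \eqref{bt}, and since $r(t)\to0$, Lemma~\ref{gap} applies for $t\ge t_1$, with $t_1$ independent of $\e$. Integrating and letting $\e\to0$, we get
\begin{equation}\label{L2}
\|v(t)\|_2^2\le e^{-2\mu(t-t_1)}\|v(t_1)\|_2^2+2\int_{t_1}^te^{-2\mu(t-s)}\Big(\int hv(s)\Big)^2{\rm d}s .
\end{equation}
Next we pass from the $L^2$ norm to the relative error, with no loss in the exponent.

\begin{lemma}\label{upgrade}
Let $\mu>0$. If $\|v(t)\|_2=O(e^{-\mu t})$, then $r(t)=O(e^{-\mu t})$.
\end{lemma}
\begin{proof}
Let $R(t)=\sup_{s\ge t}r(s)$ and $E(t)=\sup_{s\ge t}\|v(s)\|_2$. Take $t$ so large that $R(t)\le1$, and fix $L\ge0$ with $b^s\ge-L$ for $s\ge t$. We may assume that $R(t)>0$. Let $\theta>0$ and $k\ge\theta R(t)$, and put
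\[
t_j=t+\tfrac12(1-2^{-j}),\qquad\phi_j(s)=\big(v(s)-(2-2^{-j})k\,e^{L(s-t)}\big)^+,\qquad y_j=\|\phi_j\|_2^2 .
\]
Then $\phi_j\le w$, and $\phi_j$ is supported in the fixed compact set $\{w\ge\theta\}$. By \eqref{veq} and \eqref{chain}, $\frac12y_j'+c\,\cE(\phi_j)\le Ly_j$. Hence the quantities
\[
Y_j=\sup_{[t_j,t+1]}y_j+\int_{t_j}^{t+1}\cE(\phi_j)
\]
satisfy $Y_0\le CE(t)^2$ and, using a cutoff in time, $Y_{j+1}\le C2^j\int_{t_j}^{t+1}y_{j+1}$. Also $|\{\phi_{j+1}\ne0\}|\le4^{j+1}k^{-2}y_j$ and $\cE(\phi_{j+1})\le\cE(\phi_j)$. By \eqref{fk},
\[
Y_{j+1}\le C_\theta\,8^jk^{-2\kappa}Y_j^{1+\kappa}.
\]
It follows that $Y_j\to0$ if $Y_0/k^2$ is smaller than a constant depending on $\theta$. The same argument applies to $-v$. With $k=\theta R(t)+C_\theta E(t)$ we conclude that
\[
\sup_{[t+1/2,\,t+1]}\|v\|_\infty\le2e^L\big(\theta R(t)+C_\theta E(t)\big).
\]
Insert this in Lemma~\ref{layer} on $[t+\frac12,t+1]$, choosing first $\vartheta$ and then $\theta$ small. Since the result holds at all later times as well, we obtain $R(t+1)\le\frac12e^{-\mu}R(t)+CE(t)$ for all large $t$. The lemma follows by iteration.
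\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Assertion (i) follows from \eqref{L2} with $h=0$ and Lemma~\ref{upgrade}.

For (ii), fix $\varphi\in\cT$ with $\|\varphi\|_2=1$ and $\cB(\varphi)<\infty$. It is enough to prove that
\begin{equation}\label{low}
\liminf_{t\to\infty}t^{-1}\log\|v(t)\|_1\ge-\cB(\varphi).
\end{equation}
Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on the support of $\varphi$. For a small $c_0>0$ and the appropriate sign, $w\pm c_0\chi$ lies between $w$ and $u_0$ and is comparable to $w$. By monotonicity we may replace $u_0$ by this function. Then $u\asymp w$ up to $t=0$. So $b^t$ is locally bounded, and $\nabla u$ is locally in $L^p$, up to $t=0$.

The function $v$ has constant sign, so $z=|v|$ satisfies the linear equation \eqref{veq}. Apply \eqref{chain} with the weight $\varphi^2$ and $H(z)=\log(z+\e)$. Completing the square, we have
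\[
A^t\nabla z\cdot\nabla\frac{\varphi^2}{z+\e}\le A^t\nabla\varphi\cdot\nabla\varphi .
\]
Therefore
\[
\int\varphi^2\log(z(t)+\e)\ge\log c_0-\int_0^t\!\!\int\Big(A^s\nabla\varphi\cdot\nabla\varphi+b^s\frac z{z+\e}\varphi^2\Big).
\]
The eigenvalues of $A^s$ are at most $C\rho$ if $p<2$, and at most $C(|\nabla w|+|\nabla v|)^{p-2}$ if $p\ge2$. So the right-hand side is bounded below uniformly in $\e$. Hence $z(t)>0$ a.e.\ on $\{\varphi\ne0\}$, for each $t$. Letting $\e\to0$ and using Jensen's inequality, we get
\[
\log\int\varphi^2z(t)\ge\log c_0-\int_0^t\!\!\int\big(A^s\nabla\varphi\cdot\nabla\varphi+b^s\varphi^2\big).
\]
By Lemma~\ref{stab}, $\nabla v(t+\cdot)\to0$ in $L^p((0,1)\times{\rm supp}\,\varphi)$ as $t\to\infty$. The bounds on $A^s$ just mentioned, Vitali's theorem and \eqref{bt} then give
\[
\int_t^{t+1}\!\!\int\big(A^s\nabla\varphi\cdot\nabla\varphi+b^s\varphi^2\big)\to\cB(\varphi).
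\]
This proves \eqref{low}, and (ii) follows from (i) and the boundedness of $r$. Under (M), comparing (ii) for $u_0=0$ with \eqref{mu0} gives $\mu_1\ge\mu_0$.
\end{proof}

\section{The case $p\ge2$}\label{s4}
We now assume the hypotheses of Theorem~\ref{E}. We would like to project \eqref{veq} onto $\varphi_1$. For $p>2$ the difficulty is that $\nabla\varphi_1$ may be unbounded near $Z$, so that $\varphi_1$ cannot be used as a test function in the nonlinear equation. We show that it can be approximated by Lipschitz functions at a power rate, and this turns out to be enough. We begin with two lemmas on the weight $\rho$.

\begin{lemma}\label{hopf}
If $\partial\Omega$ is smooth, then $|\nabla w|\asymp w/d$ near $\partial\Omega$. In particular $Z$ is compact.
\end{lemma}
\begin{proof}
Recall that $w\asymp\Theta(d)$. Let $d_n=d(x_n)\to0$. After a rigid motion depending on $n$, the boundary point nearest to $x_n$ is $0$ and $x_n=d_ne_N$. The functions $h_n(y)=w(d_ny)/\Theta(d_n)$ satisfy
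\[
-\Delta_ph_n=d_n^p\,\Theta(d_n)^{1-p-\delta}h_n^{-\delta}+o(1).
\]
The coefficient equals $1$ if $\delta>1$, and tends to $0$ if $\delta\le1$. A subsequence converges in $C^1_\loc(\{y_N>0\})$ to a function $h\asymp y_N^\beta$, where $\beta=\min\{1,\frac p{p-1+\delta}\}$. It suffices to show that $\nabla h(e_N)\ne0$.

If $\delta\le1$, then $h$ is $p$-harmonic, and Lipschitz by the interior gradient estimate. Its odd extension is $p$-harmonic in $\R^N$ and has linear growth. The $C^{1,\alpha}$ estimate on large balls shows that it is affine. So $h=cy_N$ with $c>0$.

If $\delta>1$, the equation $-\Delta_ph=h^{-\delta}$ has a solution $h_*=c_*y_N^\beta$. Let $\Lambda=\sup h/h_*$. Horizontal translations and the dilations $h\mapsto s^{-\beta}h(s\,\cdot)$ preserve the equation and $h_*$. Using them and passing to a limit, we obtain a solution $\tilde h\le\Lambda h_*$ with equality at $e_N$. Its gradient does not vanish there, so it is $C^2$ nearby. The second derivative test gives $\Lambda^{-\delta}\ge\Lambda^{p-1}$, that is, $\Lambda\le1$. In the same way $\inf h/h_*\ge1$. Hence $h=h_*$.
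\end{proof}

\begin{lemma}\label{A2}
Let $p>2$, and let $K\subset\Omega$ be a compact neighbourhood of $Z$. The weight equal to $\rho$ on $K$ and to $1$ elsewhere belongs to the Muckenhoupt class $A_2(\R^N)$. In particular $1/\rho\in L^1_\loc(\Omega)$.
\end{lemma}
\begin{proof}
The function $G=g(x,w)$ is locally Lipschitz. So in $\Omega\setminus Z$ we have $w\in C^2$ and $-\dv(A\nabla\partial_iw)=\partial_iG$. Let $\chi\in C_c^\infty(\Omega)$. Following \cite{DS}, we test with $\chi^2\sgn(\partial_iw)(|\partial_iw|-\e)^+$, which is supported away from $Z$. Letting $\e\to0$ and summing over $i$, we get
\[
\int_{\Omega\setminus Z}\chi^2\rho|D^2w|^2\le C\int|\nabla w|^p|\nabla\chi|^2+C\int\chi^2|\nabla G||\nabla w| .
\]
Outside $Z$ we have $c\le G\le C\rho|D^2w|$, and therefore $1/\rho\le C\rho|D^2w|^2$. This proves that $1/\rho\in L^1_\loc$.

Since $\rho$ is continuous and positive off $Z$, it only remains to check the $A_2$ condition on small balls $B_s(x)$ close to $Z$. By (R), the oscillation of $\nabla w$ on $B_{2s}(x)$ is at most $C_*s^{1/(p-1)}$. If $|\nabla w(x)|\ge2C_*s^{1/(p-1)}$, then $\rho\asymp\rho(x)$ on the ball and there is nothing to prove. Otherwise $|\nabla w|\le Cs^{1/(p-1)}$ on $B_{2s}(x)$, so that $\rho\le Cs^{\frac{p-2}{p-1}}$ there. The estimate above then gives
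\[
s^{-N}\int_{B_s(x)}\frac1\rho\le Cs^{\frac p{p-1}-2}=Cs^{-\frac{p-2}{p-1}} .\qedhere
\]
\end{proof}

Let $\cH$ be the completion of $\cT$ for $\|\cdot\|_\cH$. Since $1/\rho\in L^1_\loc$, it is a subspace of $W^{1,1}_\loc(\Omega)$, stable under taking positive parts. Inequality \eqref{hardy} extends to $\cH$ by density. So does \eqref{fk} for compactly supported elements: apply it to $(|\phi_n|-\e)^+$, where $\phi_n\to\phi$, and let $n\to\infty$ and then $\e\to0$. For $p\ge2$, Step 1 of Lemma~\ref{gap} uses only a bound on $\|\psi_n\|_\cH$. Thus the embedding $\cH\subset L^2(\Omega)$ is compact, and the form $\cB$ has a discrete spectrum $\mu_1\le\mu_2\le\cdots$.

Let $\varphi\ge0$ be an eigenfunction for $\mu_1$. Testing its equation with $\chi^2/(\varphi+\e)$ shows that $\int\chi^2\rho|\nabla\log(\varphi+\e)|^2$ is bounded as $\e\to0$. So $\nabla\log(\varphi+\e)$ is bounded in $L^1_\loc$, and Poincar\'e's inequality gives $\varphi>0$ a.e. The positive and negative parts of any eigenfunction for $\mu_1$ are either zero or eigenfunctions. Hence each such eigenfunction has a strict sign, and $\mu_1<\mu_2$. We normalize $\varphi_1>0$ by $\|\varphi_1\|_2=1$.

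\begin{lemma}\label{approx}
Let $p>2$. There are $C,\gamma>0$ such that, for every small $\eta>0$, there is a Lipschitz function $\varphi^\eta$ with compact support in $\Omega$ and
\[
\|\varphi_1-\varphi^\eta\|_\cH\le C\eta^\gamma,\qquad\|\nabla\varphi^\eta\|_\infty\le C/\eta .
\]
\end{lemma}
\begin{proof}
Outside $Z$ the equation for $\varphi_1$ is locally uniformly elliptic, with H\"older continuous leading coefficients. So $\varphi_1\in C^1(\Omega\setminus Z)$ \cite[Chapter 8]{GT}. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $Z$, and a compact neighbourhood $K\subset\Omega$ of its support. The exponent $\gamma$ may decrease from line to line.

\emph{Step 1: near the critical set.} Let $\psi=\chi\varphi_1$. For $\phi\in\cH$ supported in $K$,
\[
\int A\nabla\psi\cdot\nabla\phi=\int\big((\mu_1-b)\psi-A\nabla\chi\cdot\nabla\varphi_1\big)\phi+\int\varphi_1A\nabla\chi\cdot\nabla\phi .
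\]
Since $\nabla\chi$ is supported away from $Z$, \eqref{fk} gives
\begin{equation}\label{loc}
\Big|\int A\nabla\psi\cdot\nabla\phi\Big|\le C\,|\{\phi\ne0\}|^{\kappa/2}\|\phi\|_\cH .
\end{equation}
Let $E_\lambda$ be the set where the Hardy--Littlewood maximal function of $|\nabla\psi|$ exceeds $\lambda$. As $\nabla\psi\in L^1$, we have $|E_\lambda|\le C/\lambda$, and $E_\lambda\subset K$ for large $\lambda$. There is a $C\lambda$-Lipschitz function $\psi^\lambda$ equal to $\psi$ a.e.\ outside $E_\lambda$ \cite{AF}. Take $\phi=\psi-\psi^\lambda$ in \eqref{loc}. For large $\lambda$, \eqref{fk} gives $\|\phi\|_\cH^2\le C\int A\nabla\phi\cdot\nabla\phi$. Writing $\rho(E)=\int_E\rho$, we deduce that
\begin{equation}\label{trunc}
\|\psi-\psi^\lambda\|_\cH^2\le C\lambda^2\rho(E_\lambda)+C\lambda^{-\kappa}.
\end{equation}
Put $I(\lambda)=\int_{\{|\nabla\psi|>\lambda\}}\rho|\nabla\psi|^2$. Since $\{|\nabla\psi|>\lambda\}\subset E_\lambda$ up to a null set, $I(\lambda)$ is also bounded by the right-hand side of \eqref{trunc}, with a larger $C$.

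By {\sc Muckenhoupt} \cite{Mu}, an $A_2$ weight belongs to $A_q$ for some $q\in(1,2)$, and the maximal operator is bounded on the corresponding weighted $L^q$ space. So Lemma~\ref{A2} gives, for every $B\ge1$,
\begin{equation}\label{weak}
\begin{aligned}
\lambda^2\rho(E_\lambda)&\le C\lambda^{2-q}\int_{\{|\nabla\psi|>\lambda/2\}}\rho|\nabla\psi|^q\\
&\le C\big(I(\lambda/2)-I(B\lambda)\big)+CB^{q-2}I(B\lambda),
\end{aligned}
\end{equation}
with $C$ independent of $B$. Fixing $B$ large and using $I(B\lambda)\le I(\lambda)$, we obtain
\[
I(B\lambda)\le C_2\big(I(\lambda/2)-I(B\lambda)\big)+\tfrac12I(B\lambda)+C\lambda^{-\kappa}.
\]
Thus $I(B\lambda)\le\frac{C_2}{C_2+1/2}I(\lambda/2)+C\lambda^{-\kappa}$. Iteration gives $I(\lambda)\le C\lambda^{-2\gamma}$. By \eqref{weak} and \eqref{trunc}, $\|\psi-\psi^\lambda\|_\cH\le C\lambda^{-\gamma}$.

\emph{Step 2: near the boundary.} By \eqref{hardy}, if $|m(\sigma)|+\sigma|m'(\sigma)|\le B$, then $\|m(w)\phi\|_\cH\le CB\|\phi\|_\cH$. Let $\omega=(w+s)^{-\gamma}$ and $\phi=\omega\varphi_1\in\cH$. Testing the equation for $\varphi_1$ with $\omega^2\varphi_1$ and using \eqref{hardy}, we get
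\[
\cB(\phi)=\mu_1\|\phi\|_2^2+\int\varphi_1^2A\nabla\omega\cdot\nabla\omega\le\mu_1\|\phi\|_2^2+C\gamma^2\|\phi\|_\cH^2 .
\]
If $2\gamma\le1+\delta$, then $\|\phi\|_2\le C\|\varphi_1\|_\cH$. So for small $\gamma$, $\|\phi\|_\cH$ is bounded uniformly in $s$. Since $(1-\zeta_s)\varphi_1=(1-\zeta_s)(w+s)^\gamma\phi$, we conclude that
\[
\|(1-\zeta_s)\varphi_1\|_\cH\le Cs^\gamma .
\]
Let $x$ be near $\partial\Omega$, and rescale $B_{d(x)/2}(x)$ to unit size. By Lemma~\ref{hopf} and the $C^{1,\alpha}$ estimate for $w$, the matrix $A/\rho(x)$ becomes uniformly elliptic and uniformly H\"older continuous. The rescaled potential is bounded, because $d^2|b-\mu_1|/\rho\le Cd^pw^{1-p-\delta}\le C$. Interior estimates give $|\varphi_1|+d|\nabla\varphi_1|\le Cd^{-N/2}$. On the support of $\zeta_s$, $d$ is bounded below by a power of $s$. Hence, for small $s$, $(\zeta_s-\chi)\varphi_1$ is Lipschitz with constant at most $Cs^{-n}$, for some fixed $n$.

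The function $\varphi^\eta=\psi^\lambda+(\zeta_s-\chi)\varphi_1$, with $\lambda=s^{-n}=1/\eta$, has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
Let $0<\mu<\mu_1$, take $t$ large, and put $\epsilon=e^{-\mu t}$. By Theorem~\ref{D}, $r\le C\epsilon$ on $[t,t+1]$. Integrate \eqref{en} over this interval, use \eqref{bt}, and remove the truncation. We find that $v(s)\in\cH$ for a.e.\ $s$, and
\begin{equation}\label{Hbd}
\int_t^{t+1}\big(D(v)+\|v\|_\cH^2\big)\le C\epsilon^2 .
\end{equation}
The bound on $\partial_s^2f$ gives $|b^s-b|\le Cr(s)w^{-1-\delta}$. If $p>2$, put $m=|\nabla w|+|\nabla v|$. Then
\[
|(A^s-A)\nabla v|\le Cm^{p-3}|\nabla v|^2\le C\big(m^{p-2}|\nabla v|^2\big)^{1/p'} .
\]
The first inequality is Taylor's formula where $|\nabla v|\le\frac12|\nabla w|$, and is immediate elsewhere. The second holds because $m^{p-2}|\nabla v|^2\le m^p$.

Let $y=\int v\varphi_1$ and $y_\eta=\int v\varphi^\eta$. Test \eqref{veq} with $\varphi^\eta$. The bilinear form associated with $\cB$ satisfies $\cB(v,\varphi_1)=\mu_1y$, so Lemma~\ref{approx} gives
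\[
|y_\eta'+\mu_1y_\eta|\le C(\eta^\gamma+\epsilon)\|v\|_\cH+C\eta^{-1}D(v)^{1/p'},\qquad|y-y_\eta|\le C\eta^\gamma\epsilon .
\]
By \eqref{Hbd}, for $0\le s\le1$,
\[
|y(t+s)-e^{-\mu_1s}y(t)|\le C\big(\eta^\gamma\epsilon+\epsilon^2+\eta^{-1}\epsilon^{2/p'}\big).
\]
Since $p>2$, we have $2/p'>1$. With $\eta=\epsilon^{1/p'-1/2}$ the right-hand side is at most $C\epsilon^{1+\gamma'}$, where $\gamma'>0$ does not depend on $\mu$. If $p=2$, then $A^s=A$. Any sequence in $\cT$ converging to $\varphi_1$ in $\cH$ then gives the same bound with $\gamma'=1$.

Now choose $\mu<\mu_1$ so that $\nu=(1+\gamma')\mu>\mu_1$. The increments of $e^{\mu_1t}y(t)$ over unit intervals are $O(e^{-(\nu-\mu_1)t})$. Hence there is $c\in\R$ such that
\begin{equation}\label{y}
y(t)=c\,e^{-\mu_1t}+O(e^{-\nu t}).
\end{equation}
Take $h=(\mu_2-\mu_1)^{1/2}\varphi_1$, for which $\mu(h)=\mu_2$. For $\mu_1<\mu'<\mu_2$, \eqref{L2} with exponent $\mu'$ and \eqref{y} give
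\[
\limsup_{t\to\infty}e^{2\mu_1t}\|v(t)\|_2^2\le\frac{\mu_2-\mu_1}{\mu'-\mu_1}\,c^2 .
\]
Letting $\mu'\to\mu_2$, we see that the upper limit is at most $c^2$. Therefore
\[
\|e^{\mu_1t}v(t)-c\varphi_1\|_2^2=e^{2\mu_1t}\|v(t)\|_2^2-2c\,e^{\mu_1t}y(t)+c^2\to0 .
\]
Lemma~\ref{upgrade} then gives $r(t)\le Ce^{-\mu_1t}$.

Finally, if $c=0$, then \eqref{L2} and \eqref{y} show that $\|v(t)\|_2=O(e^{-\nu't})$ for some $\nu'>\mu_1$. By Theorem~\ref{D}(ii) this is impossible when $u_0$ is strictly ordered.
\end{proof}

\end{document}
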